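\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.55cm,bottom=2.55cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\dvg}{{\rm div}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of global compactness]{A short proof of global compactness\\ for quasi-linear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the global compactness theorem of Mercuri and Squassina for quasi-linear equations on exterior domains. It needs no iteration, no Brezis--Lieb splitting and no regularity theory, and it works under weaker hypotheses.
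\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega\subset\R^N$ be open, with $\R^N\setminus\Omega$ bounded, and let $1<m<p<N$. This note describes how a bounded Palais--Smale sequence for the equation
\begin{equation}\label{eq}
-\dvg(L_\xi(Du))-\dvg(M_\xi(u,Du))+M_s(u,Du)+V(x)|u|^{p-2}u=g(u)\quad\text{in $\Omega$}
\end{equation}
can fail to converge. Here $V\in C(\Omega)$ satisfies $V_0:=\inf_\Omega V>0$ and has a finite limit $V_\infty$ at infinity. Mass that drifts to infinity is governed by the autonomous equation
\begin{equation}\label{eqlim}
-\dvg(L_\xi(Du))-\dvg(M_\xi(u,Du))+M_s(u,Du)+V_\infty|u|^{p-2}u=g(u)\quad\text{in $\R^N$}.
\end{equation}
The example to keep in mind is $L(\xi)=|\xi|^p/p$, $M(s,\xi)=a(s)|\xi|^m/m$, $g(s)=|s|^{\sigma-2}s$.

Results of this kind go back to Struwe \cite{struwe} and, on exterior domains, to Benci and Cerami \cite{BC}. See \cite{MW} for the $p$-Laplacian. The theorem for \eqref{eq} is due to Mercuri and Squassina \cite{MS}, who follow the scheme of \cite[Chapter 8]{willem}. One subtracts a weak limit, shows that the difference is again a Palais--Smale sequence, finds a new profile by the vanishing lemma of Lions \cite[Lemma I.1]{lions}, and repeats. The subtraction is the expensive step, since it calls for analogues of the Brezis--Lieb lemma \cite{BL} for both the functional and its derivative. In \cite{MS} these rest on the pointwise convergence theorem for gradients of \cite{DM}, on higher integrability of solutions, and on bounds for second derivatives of the integrand, with separate arguments above and below quadratic growth. The same scheme is used in recent work on related problems \cite{DR,hu}. Another known route starts from a profile decomposition theorem for arbitrary bounded sequences \cite{TF,PP,okumura}.

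The proof given here uses neither route. All the centres of concentration are chosen at once, among the finitely many unit cubes on which $u_n$ has mass above a fixed threshold. Near each centre, $u_n$ converges strongly to a solution, by monotonicity. It remains to see that no mass lies far from the centres, and for this we test the equation with $u_n$ itself. The total is $o(1)$. Each centre contributes almost nothing, because its profile is a solution. The contribution of the remaining cubes is therefore small, and on those cubes it controls the mass.

To state the result, assume that
\begin{equation}\label{range}
m<p-1+p/N,\qquad p<\sigma<p^*:=Np/(N-p).
\end{equation}
Let $L\in C^1(\R^N)$ be strictly convex, let $M\in C^1(\R\times\R^N)$ be convex in $\xi$, and let $g\in C(\R)$. We require, for some $\nu,C>0$ and all $(s,\xi)$,
\begin{gather}
\nu|\xi|^p\le L(\xi)\le C|\xi|^p,\qquad |L_\xi(\xi)|\le C|\xi|^{p-1},\label{L}\\
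\nu|\xi|^m\le M(s,\xi)\le C|\xi|^m,\qquad |M_s(s,\xi)|\le C|\xi|^m,\qquad |M_\xi(s,\xi)|\le C|\xi|^{m-1},\label{M}\\
M_s(s,\xi)s\ge0,\qquad |g(s)|\le C|s|^{\sigma-1}.\label{sign}
\end{gather}
Put $\|u\|_p^p:=\int|u|^p+|Du|^p$, $\|u\|_m^m:=\int|Du|^m$ and $\|u\|:=\|u\|_p+\|u\|_m$. The completions of $\D(\Omega)$ and $\D(\R^N)$ in the norm $\|\cdot\|$ are
$$
X_0:=W^{1,p}_0(\Omega)\cap D^{1,m}_0(\Omega),\qquad X:=W^{1,p}(\R^N)\cap D^{1,m}(\R^N).
$$
Extension by zero makes $X_0$ a closed subspace of $X$. With $G(s):=\int_0^sg$ and $j(s,\xi):=L(\xi)+M(s,\xi)-G(s)$, define on $X_0$ and $X$, respectively,
$$
\phi(u):=\int_\Omega j(u,Du)+V(x)\frac{|u|^p}{p},\qquad
\phi_\infty(u):=\int_{\R^N}j(u,Du)+V_\infty\frac{|u|^p}{p}.
$$
As in \cite{MS}, it is understood that $\phi$ is real-valued, which is automatic if $V$ is bounded. Weak solutions of \eqref{eq} and \eqref{eqlim} are the critical points of $\phi$ and $\phi_\infty$.

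\begin{theorem}\label{main}
Assume \eqref{range}--\eqref{sign}, and let $(u_n)$ be a bounded sequence in $X_0$ with
$$
\phi(u_n)\to c,\qquad \phi'(u_n)\to0\quad\text{in $X_0^*$}.
$$
Then there are a weak solution $v_0\in X_0$ of \eqref{eq}, an integer $k\ge0$, nontrivial weak solutions $v_1,\dots,v_k\in X$ of \eqref{eqlim}, and points $y^0_n=0$, $y_n^1,\dots,y_n^k\in\R^N$ such that, along a subsequence,
\begin{gather}
|y_n^i-y_n^l|\to\infty\qquad(0\le i<l\le k),\label{c1}\\
\Big\|u_n-\sum_{i=0}^kv_i(\cdot-y_n^i)\Big\|\to0,\label{c2}\\
\|u_n\|_p^p\to\sum_{i=0}^k\|v_i\|_p^p,\qquad \|u_n\|_m^m\to\sum_{i=0}^k\|v_i\|_m^m,\qquad
c=\phi(v_0)+\sum_{i=1}^k\phi_\infty(v_i).\label{c3}
\end{gather}
\end{theorem}

\begin{remark}
This contains both the super-quadratic and the sub-quadratic theorem of Mercuri and Squassina \cite[Theorems 1.1 and 1.2]{MS}. Their conditions on second derivatives, and the substitutes for them in the sub-quadratic case, are not needed. Neither are the inequality $m\ge p-1$, the strict convexity of $M(s,\cdot)$ or the smoothness of $\partial\Omega$.
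\end{remark}

\begin{remark}
The individual devices below are not new. Lemma~\ref{local} is a localized form of the monotonicity argument of Leray and Lions \cite{LL}; see also \cite{BMP} and, for Palais--Smale sequences of the $p$-Laplacian, \cite{BBF}. The cube-by-cube use of the Sobolev inequality in Lemma~\ref{small} comes from the proof of the vanishing lemma \cite{lions}. Locating concentration by an energy threshold is the method of Sacks and Uhlenbeck \cite{SU} and of the bad discs in \cite{BBH}. Closest to our Section~\ref{centres} is the work of Bethuel, Liu and Oliver-Bonafoux \cite[Section 5]{BLO}, who group integer concentration points into clusters for Palais--Smale sequences of Allen--Cahn systems on a cylinder. Comparing $\phi'(u_n)u_n$ with its value at the limit is a familiar way to get strong convergence to a single profile. The point of this note is that these devices together give the whole of Theorem~\ref{main}.
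\end{remark}

\section{Some preliminary facts}

Besides elementary functional analysis and integration theory, we use only the Sobolev and Rellich theorems. We write the proof for bounded $V$, extended by $V_\infty$ outside $\Omega$. Remark~\ref{unbounded} gives the small changes needed if $V$ blows up at $\partial\Omega$. Integrals are over $\R^N$ unless stated otherwise, and $C$ may change from line to line.

The space $X$ is reflexive and its norm is translation invariant. Multiplication by $\eta\in\D(\R^N)$ is bounded on $X$, since $m<p$. By density, $\eta u\in X_0$ whenever $u\in X_0$, and also whenever $u\in X$ and ${\rm supp}\,\eta\subset\Omega$.

Set $q:=\max\{\sigma,p/(p-m)\}$. By \eqref{range}, $p<q<p^*$ and $m<mq'\le p$. For $u\in X$, the functions $L_\xi(Du)$, $M_\xi(u,Du)$, $M_s(u,Du)$ and $g(u)$ therefore lie in $L^{p'}$, $L^{m'}$, $L^{q'}$ and $L^{\sigma'}$, respectively, and depend continuously on $u$. Hence $\phi$ is $C^1$, with
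$$
\phi'(u)\varphi=\int j_\xi(u,Du)\cdot D\varphi+j_s(u,Du)\varphi+V|u|^{p-2}u\varphi,
$$
and likewise for $\phi_\infty$. We also have
$$
|j_\xi|^{p'}\le C(1+|\xi|^p),\qquad |j_s|^{q'}+|j|\le C(1+|\xi|^p+|s|^q).
$$
So on any cube $K$, where $W^{1,p}(K)$ embeds compactly in $L^q(K)$, the maps
\begin{equation}\label{nem}
w\mapsto j_\xi(w,Dw)\in L^{p'}(K),\qquad w\mapsto j_s(w,Dw)\in L^{q'}(K),\qquad w\mapsto j(w,Dw)\in L^1(K)
\end{equation}
are continuous on $W^{1,p}(K)$, and bounded on bounded sets.

We shall use three densities. For a potential $W$, let
\begin{align*}
\rho(u)&:=|u|^p+|Du|^p+|Du|^m,\\
e_W(u)&:=j(u,Du)+W|u|^p/p,\\
h_W(u)&:=j_\xi(u,Du)\cdot Du+j_s(u,Du)u+W|u|^p.
\end{align*}
Thus $\phi(u)=\int e_V(u)$ and $\phi'(u)u=\int h_V(u)$, and the same holds for $\phi_\infty$ with $V_\infty$. We call $\int_E\rho(u)$ the \emph{mass} of $u$ on $E$.

\begin{lemma}\label{small}
There are $\eps,\kappa>0$ such that, if $u\in X$ has mass at most $\eps$ on a unit cube $Q$, then
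$$
\kappa\int_Q\rho(u)\le\int_Qh_V(u),\qquad \int_Q|u|^\sigma\le\int_Q\rho(u).
$$
\end{lemma}

\begin{proof}
By convexity, $L_\xi(\xi)\cdot\xi\ge L(\xi)\ge\nu|\xi|^p$ and $M_\xi(s,\xi)\cdot\xi\ge M(s,\xi)\ge\nu|\xi|^m$. With \eqref{sign} this gives $h_V(u)\ge2\kappa\rho(u)-C|u|^\sigma$, where $2\kappa:=\min\{\nu,V_0\}$. The Sobolev inequality on $Q$ yields
$$
\int_Q|u|^\sigma\le S\Big(\int_Q\rho(u)\Big)^{\sigma/p}\le S\eps^{\sigma/p-1}\int_Q\rho(u),
$$
with $S$ independent of $Q$. Since $\sigma>p$, we can choose $\eps$ with $S\eps^{\sigma/p-1}\le\min\{1,\kappa/C\}$.
\end{proof}

\section{Proof of the result}

From now on, $(u_n)$ is as in Theorem~\ref{main}.

\subsection{Local compactness}

\begin{lemma}\label{local}
Suppose that either $y_n\equiv0$ or $|y_n|\to\infty$, and that $w_n:=u_n(\cdot+y_n)\rightharpoonup v$ in $X$. Then $w_n\to v$ in $W^{1,p}(K)$ for every cube $K\subset\R^N$. In the first case $v\in X_0$ and $\phi'(v)=0$. In the second case $\phi_\infty'(v)=0$.
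\end{lemma}

\begin{proof}
In the first case $v\in X_0$, because $X_0$ is weakly closed. Take $0\le\eta\in\D(\R^N)$ equal to $1$ on $K$ and supported in a cube $K'$. By Rellich's theorem, $w_n\to v$ in $L^q(K')$. As the limit is prescribed, we are free to pass to subsequences, and we assume that $w_n\to v$ a.e.\ in $K'$.

In both cases the functions $[\eta(w_n-v)](\cdot-y_n)$ belong to $X_0$ for large $n$ and are bounded there. Applying $\phi'(u_n)$ to them gives
\begin{equation}\label{test}
\int\eta\,j_\xi(w_n,Dw_n)\cdot(Dw_n-Dv)+\int b_n\,(w_n-v)\to0,
\end{equation}
where
$$
b_n:=j_\xi(w_n,Dw_n)\cdot D\eta+\eta\,j_s(w_n,Dw_n)+\eta\,V(\cdot+y_n)|w_n|^{p-2}w_n.
$$
By \eqref{nem} and $q'<p'$, the sequence $(b_n)$ is bounded in $L^{q'}(K')$. So the second integral in \eqref{test} tends to $0$, and hence so does the first. Moreover, $j_\xi(w_n,Dv)\to j_\xi(v,Dv)$ in $L^{p'}(K')$ by dominated convergence, while $Dw_n\rightharpoonup Dv$ in $L^p$. Set
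$$
\Delta_n:=\big(L_\xi(Dw_n)-L_\xi(Dv)\big)\cdot(Dw_n-Dv)\ge0.
$$
Since $M_\xi(s,\cdot)$ is monotone, we obtain
\begin{equation}\label{mono}
\int_K\Delta_n\le\int\eta\,\big(j_\xi(w_n,Dw_n)-j_\xi(w_n,Dv)\big)\cdot(Dw_n-Dv)\to0.
\end{equation}
Along a subsequence, then, $\Delta_n\to0$ a.e.\ in $K$ and $\Delta_n\le H$ for some $H\in L^1(K)$. From $L_\xi(\xi)\cdot\xi\ge\nu|\xi|^p$, \eqref{L} and Young's inequality,
$$
\frac\nu2|Dw_n|^p\le\Delta_n+C|Dv|^p\le H+C|Dv|^p\quad\text{in $K$}.
$$
For a.e.\ $x\in K$ the sequence $Dw_n(x)$ is thus bounded, and each of its cluster points $\xi$ satisfies $(L_\xi(\xi)-L_\xi(Dv(x)))\cdot(\xi-Dv(x))=0$. Strict convexity of $L$ forces $\xi=Dv(x)$. So $Dw_n\to Dv$ a.e.\ in $K$, and in $L^p(K)$ by dominated convergence.

Finally, let $\varphi\in\D(\Omega)$ in the first case and $\varphi\in\D(\R^N)$ in the second. Then $\varphi(\cdot-y_n)\in\D(\Omega)$ for large $n$, so $\phi'(u_n)[\varphi(\cdot-y_n)]\to0$. By \eqref{nem}, the same sequence converges to $\phi'(v)\varphi$ in the first case and to $\phi_\infty'(v)\varphi$ in the second. The conclusion follows by density.
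\end{proof}

\subsection{Choice of the centres}\label{centres}

Tile $\R^N$ by the cubes $Q_z:=z+[0,1)^N$, $z\in\Z^N$. With $\eps$ as in Lemma~\ref{small}, let
$$
Z_n:=\{0\}\cup\Big\{z\in\Z^N:\ \int_{Q_z}\rho(u_n)>\eps\Big\}.
$$
The total mass of $u_n$ is bounded, and hence so is the cardinality of $Z_n$. After passing to a subsequence, we can write $Z_n=\{z_n^0=0,z_n^1,\dots,z_n^d\}$ with $d$ fixed, and assume that each difference $z_n^\alpha-z_n^\beta\in\Z^N$ is either independent of $n$ or tends to infinity. The first alternative defines an equivalence relation on the indices. Choose one index in each class, taking $0$ in its own class, and call the corresponding sequences $y_n^0=0,y_n^1,\dots,y_n^k$. Then \eqref{c1} holds.

Along a further subsequence, $w_n^i:=u_n(\cdot+y_n^i)\rightharpoonup v_i$ in $X$ for $0\le i\le k$. By Lemma~\ref{local}, the convergence is strong in $W^{1,p}$ of every cube, $v_0\in X_0$ solves \eqref{eq}, and $v_1,\dots,v_k$ solve \eqref{eqlim}. The latter are nontrivial, because $\int_{Q_0}\rho(v_i)=\lim_n\int_{Q_0}\rho(w_n^i)\ge\eps$ for $i\ge1$.

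For a positive integer $R$, put
$$
K_R:=[-R,R)^N,\qquad B^i_{n,R}:=y_n^i+K_R,\qquad F_{n,R}:=\R^N\setminus\bigcup_{i=0}^kB^i_{n,R}.
$$
We always take $R$ so large that, for every $n$, these boxes contain all the cubes $Q_z$ with $z\in Z_n$. This is possible because the differences within a class are constant. Then \emph{$F_{n,R}$ is a union of cubes $Q_z$ on each of which $u_n$ has mass at most $\eps$.} For fixed $R$ and large $n$, the boxes are disjoint by \eqref{c1}.

Let $W_0:=V$ and $W_i:=V_\infty$ for $i\ge1$, so that $V(\cdot+y_n^i)\to W_i$ uniformly on $K_R$. Strong convergence on $K_R$ and \eqref{nem} give, as $n\to\infty$,
\begin{equation}\label{boxes}
\int_{B^i_{n,R}}h_V(u_n)\to\int_{K_R}h_{W_i}(v_i),\qquad
\int_{B^i_{n,R}}e_V(u_n)\to\int_{K_R}e_{W_i}(v_i).
\end{equation}

\subsection{No mass away from the centres}

\begin{lemma}\label{tight}
The quantity $\displaystyle\tau(R):=\limsup_{n\to\infty}\int_{F_{n,R}}\rho(u_n)$ tends to $0$ as $R\to\infty$.
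\end{lemma}

\begin{proof}
Sum the first inequality of Lemma~\ref{small} over the cubes that make up $F_{n,R}$. For large $n$,
$$
\kappa\int_{F_{n,R}}\rho(u_n)\le\int_{F_{n,R}}h_V(u_n)=\phi'(u_n)u_n-\sum_{i=0}^k\int_{B^i_{n,R}}h_V(u_n).
$$
Since $(u_n)$ is bounded, $\phi'(u_n)u_n\to0$. So \eqref{boxes} gives
$$
\kappa\,\tau(R)\le-\sum_{i=0}^k\int_{K_R}h_{W_i}(v_i).
$$
As $R\to\infty$, the right-hand side tends to $-\phi'(v_0)v_0-\sum_{i=1}^k\phi_\infty'(v_i)v_i=0$.
\end{proof}

\section{Proof of Theorem~\ref{main} completed}

Only \eqref{c2} and \eqref{c3} remain. Write $v_n^i:=v_i(\cdot-y_n^i)$ and $r_n:=u_n-\sum_{i=0}^kv_n^i$. Once the boxes are disjoint,
$$
r_n=\chi_{F_{n,R}}\,u_n+\sum_{i=0}^k\chi_{B^i_{n,R}}\,(u_n-v_n^i)-\sum_{i=0}^k\chi_{\R^N\setminus B^i_{n,R}}\,v_n^i,
$$
and the same identity holds with $r_n,u_n,v_n^i$ replaced by their gradients. Therefore, with $C$ depending only on $k$, $m$ and $p$,
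$$
\int\rho(r_n)\le C\int_{F_{n,R}}\rho(u_n)+C\sum_{i=0}^k\int_{K_R}\rho(w_n^i-v_i)+C\sum_{i=0}^k\int_{\R^N\setminus K_R}\rho(v_i).
$$
The middle term vanishes as $n\to\infty$. Letting $R\to\infty$ afterwards and using Lemma~\ref{tight}, we get $\int\rho(r_n)\to0$, which is \eqref{c2}.

Next, $|e_V(u)|\le C\rho(u)+C|u|^\sigma$, so the second inequality of Lemma~\ref{small} gives $\int_{F_{n,R}}|e_V(u_n)|\le C\int_{F_{n,R}}\rho(u_n)$. Split $\phi(u_n)=\int e_V(u_n)$ over the boxes and $F_{n,R}$, and let $n\to\infty$. By \eqref{boxes},
$$
\Big|c-\sum_{i=0}^k\int_{K_R}e_{W_i}(v_i)\Big|\le C\tau(R).
$$
Letting $R\to\infty$ proves the energy identity in \eqref{c3}. The two limits in \eqref{c3} follow in the same way, with $e_V(u)$ replaced by $|u|^p+|Du|^p$ and by $|Du|^m$, each of which is at most $\rho(u)$. \qed

\begin{remark}\label{unbounded}
Suppose that $V$ is unbounded near $\partial\Omega$, and we know only that $\phi$ is real-valued. Then $X_0\subset L^p(\Omega;V\,dx)$. The inclusion is continuous by the closed graph theorem, so $\phi$ is still $C^1$. Since $V$ is bounded on compact subsets of $\Omega$ and outside a large ball (in particular on $F_{n,R}$ for large $R$), only two steps are affected. Both concern the centre $y_n\equiv0$.

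First, the potential term in \eqref{test} is now estimated by monotonicity and weak convergence in $L^p(\Omega;V\,dx)$:
$$
\int\eta V|u_n|^{p-2}u_n(u_n-v)\ge\int\eta V|v|^{p-2}v(u_n-v)\to0.
$$
So the first integral in \eqref{test} has $\limsup\le0$, which is enough for \eqref{mono}. Second, \eqref{boxes} requires $\int_{K_R}V|u_n|^p\to\int_{K_R}V|v_0|^p$. This holds because, by Lemma~\ref{local}, $\eta u_n\to\eta v_0$ in $X_0$, and hence in $L^p(\Omega;V\,dx)$, for every $\eta\in\D(\R^N)$.
\end{remark}

\end{document}
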